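\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\ind}{\mathbf{1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\ga}{\alpha}
\newcommand{\gga}{\gamma}
\newcommand{\gd}{\delta}
\newcommand{\gep}{\varepsilon}
\newcommand{\go}{\omega}
\newcommand{\gl}{\lambda}
\newcommand{\gk}{\kappa}
\newcommand{\tf}{\textsc{f}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\sft}{\mathsf{t}}
\newcommand{\sfe}{\mathsf{e}}

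\begin{document}

\title[The critical slope of copolymer models]{Copolymers at selective interfaces:\\ sharp asymptotics for the critical slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the critical curve of the disordered copolymer model whose return times have a power law tail with exponent $1+\ga$. Bolthausen, den Hollander and Opoku conjectured that the slope $m_\ga$ of this curve at the origin is $(2+\ga)/(2(1+\ga))$ for every $\ga>0$. This is known to be true for $\ga>1$. We prove that:
\begin{enumerate}
\item the conjecture is false. The formula is too small for $\ga<1$ close to $1$ and too large for $\ga$ close to $0$. More precisely, $m_\ga-3/4\sim(2(1-\ga))^{1/4}/(4\sqrt\pi)$ as $\ga\nearrow1$, and $m_\ga-1/(1+\ga)\sim2\ga^2$ as $\ga\searrow0$;
\item the formula holds at $\ga=1$, and for every $\ga\ge1$ it is followed by a singular second order term, which we compute.
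\end{enumerate}
The proofs rest on two finite-volume criteria, one for localization and one for delocalization, which have the same threshold.
\\ \\
\textit{Mathematics Subject Classification: 60K35, 82B44, 60K37}
\\ \\
\textit{Keywords: Copolymers, Critical Slope, Rare Stretches, Fractional Moments, Derrida--Retaux Model}
\end{abstract}

\maketitle

\section{Introduction}

Consider a chain of monomers near the flat interface between two solvents. Each monomer prefers one of the solvents, and the preferences are random and frozen. The chain can satisfy many monomers by crossing the interface often, or it can save entropy by staying in the solvent that is better on average. In the directed model of \cite{GHLO} these two behaviors are separated by a critical curve $h_c(\gl)$, where $\gl$ is the coupling and $h$ is the bias toward one solvent.

The curve depends on the details of the model \cite{BGLT}. Its slope at the origin is a more robust quantity, determined by the tail exponent $1+\ga$ of the return times to the interface. For $\ga>1$ the slope is known \cite{BdHO,BCPSZ}. For $\ga\le1$ only bounds have been available, and finding its value is singled out as an open problem in \cite{CGT}. It was conjectured in \cite{BdHO} that the formula for $\ga>1$ extends to all $\ga>0$.

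We prove the conjecture at $\ga=1$ and disprove it near both ends of the interval $(0,1)$, where we find the sharp behavior of the slope. Earlier lower bounds select rare favorable stretches of the disorder at one length scale. Earlier upper bounds control a fractional moment of the partition function. What both miss is that favorable stretches merge into better ones at every larger scale. We follow this merging with a functional suggested by a hierarchical recursion studied in \cite{CEGM,DR}, and obtain bounds that match.

\section{The model and the results}

\subsection{The copolymer model}

Under $\bP$, let $\tau=\{\tau_0=0,\tau_1,\ldots\}$ be a recurrent renewal process on the integers with
\begin{equation}\label{eq:K}
K(n):=\bP(\tau_1=n)\sim C_K\,n^{-1-\ga},\qquad n\to\infty,
\end{equation}
where $\ga,C_K>0$. The simple random walk corresponds to $\ga=1/2$. Under $\bbP$, the charges $\go_1,\go_2,\ldots$ are IID, centered and of unit variance, and all their exponential moments are finite. For $\gl>0$ and $h\ge0$ put $X_n:=-2\gl\sum_{i=1}^n(\go_i+h)$. An excursion $(s,t]$ has weight $\frac12K(t-s)$ if it is \emph{positive} (above the interface) and weight $\frac12K(t-s)e^{X_t-X_s}$ if it is \emph{negative}. The partition function pinned at $s<t$ is
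\begin{equation}
Z(s,t):=\sum_{n\ge1}\ \sum_{s=t_0<\cdots<t_n=t}\ \prod_{i=1}^nK(t_i-t_{i-1})\,\frac{1+e^{X_{t_i}-X_{t_{i-1}}}}2,
\end{equation}
and $Z(s,s):=1$. Throughout the paper,
\begin{equation}
\gga:=\frac1{1+\ga},\qquad m^*_\ga:=\frac{1+\gga}2=\frac{2+\ga}{2(1+\ga)}.
\end{equation}

\subsection{The free energy and the critical slope}

The free energy $\tf(\gl,h):=\lim_NN^{-1}\log Z(0,N)$ exists almost surely and in $L^1$, and it is deterministic and non-negative. There is a critical value $h_c(\gl)$ such that $\tf>0$ (localization) for $h<h_c(\gl)$ and $\tf=0$ (delocalization) for $h\ge h_c(\gl)$. See \cite[Ch.~4 and 6]{Book}. We use the following universality theorem, which extends the result of \cite{BdH} for the simple random walk.

\begin{theorem}[{\cite[Th.~1.5]{CG}}]\label{th:CG}
For $\ga\in(0,1)$ the limit $m_\ga:=\lim_{\gl\searrow0}h_c(\gl)/\gl$ exists. It depends on $K(\cdot)$ only through $\ga$, and it does not depend on the law of the charges.
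\end{theorem}

\subsection{A look at the literature}

For every $\ga$, the limit points of $h_c(\gl)/\gl$ as $\gl\searrow0$ lie in $[\gga,1]$ \cite{BdH,BG}. The value $\gga$ is the one suggested by the renormalization argument of \cite{Monthus}. Bodineau, Giacomin, Lacoin and Toninelli \cite{BGLT} excluded the value $1$ for $\ga>1$ and the value $\gga$ for $\ga\ge0.801$. The restrictions on $\ga$ were then removed, by Toninelli \cite{T} for the upper bound and by Bolthausen, den Hollander and Opoku \cite{BdHO} for the lower bound. The latter paper also proves the lower bound $m^*_\ga$ for $\ga\ge1$. Berger, Caravenna, Poisat, Sun and Zygouras \cite{BCPSZ} proved the matching upper bound for $\ga>1$.

Simulations for the simple random walk \cite{CGG} give a slope near $0.83$, and $m^*_{1/2}=5/6$. This led to the conjecture that the slope is $m^*_\ga$ for all $\ga>0$ \cite[Sec.~1.5]{BdHO}. (The exponent called $\ga$ in that paper is our $1+\ga$.)

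\subsection{New results}

\subsubsection{The slope for $\ga<1$}

\begin{theorem}\label{th:small}
We have
\begin{align}
m_\ga&=\frac34+(1+o(1))\,\frac{(2(1-\ga))^{1/4}}{4\sqrt\pi}&&\text{as }\ga\nearrow1,\label{eq:near1}\\
m_\ga&=\frac1{1+\ga}+(2+o(1))\,\ga^2&&\text{as }\ga\searrow0.\label{eq:near0}
\end{align}
In particular, $m_\ga>m^*_\ga$ for all $\ga<1$ close enough to $1$, and $m_\ga<m^*_\ga$ for all small enough $\ga$.
\end{theorem}

The last sentence follows from $m^*_\ga=3/4+O(1-\ga)$ and $m^*_\ga=\gga+\ga\gga/2$.

\subsubsection{The critical curve for $\ga\ge1$}

\begin{theorem}\label{th:large}
Fix any $K(\cdot)$ satisfying \eqref{eq:K} and any law of the charges as above, and let $\gl\searrow0$. If $\ga=1$, then
\begin{equation}
\frac{h_c(\gl)}\gl=\frac34+\frac{1+o(1)}{4\sqrt\pi\,|\log\gl|^{1/4}}.
\end{equation}
If $\ga>1$, then
\begin{equation}
\frac{h_c(\gl)}\gl=m^*_\ga+(1+o(1))\,\frac{\gga}{2\Gamma(\gga)}\left(\frac{2C_K}{\bE[\tau_1]}\right)^{\gga/2}\gl^{\frac{\ga-1}{\ga+1}}.
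\end{equation}
\end{theorem}

\begin{rem}
We do not determine $m_\ga$ at intermediate values of $\ga$. In particular we do not decide whether $m_{1/2}=5/6$. Since $m_\ga-m^*_\ga$ takes both signs on $(0,1)$, the conjectured formula can be numerically close at $\ga=1/2$ without being exact there.
\end{rem}

\subsubsection{Two criteria with the same threshold}

Set $k(n):=\frac12C_Kn^{-1-\ga}$ and
\begin{equation}\label{eq:Y}
Y_L:=k(L)\sum_{1\le s\le t\le L}Z(s,t),\qquad W_L:=Y_L^\gga.
\end{equation}
Thus $Y_L$ is the reward for visiting a block of length $L$, multiplied by the cost of one jump of length $L$. Roughly speaking, Proposition~\ref{th:loc} gives localization when $\bbE[W_L\log_+W_L]>1/2$, and Proposition~\ref{th:deloc} gives delocalization when $\bbE[W_L\log_+W_L]<1/2$. Both apply at fixed $\ga$ and $\gl$. They match when the expectation comes from very large values of $W_L$, and this is the case in the regimes of our theorems.

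The threshold has a precedent. Collet, Eckmann, Glaser and Martin \cite{CEGM} showed that the recursion $x'=(x_1+x_2-1)_+$, with IID integer-valued $x_1,x_2$, is critical when $\bbE[x2^x]=\bbE[2^x]$. Derrida and Retaux \cite{DR} proposed this recursion as a toy model of depinning (see also \cite{TC}) and derived the scaling equation $\partial_tr=\partial_xr+r*r$. That equation preserves the sign of $\int xr(x)\,dx-1/2$. These works suggested our functional, although we use none of their results. We also use the rare-stretch argument of \cite{BG}, and fractional moments with coarse graining and change of measure as in \cite{DGLT,BGLT,T,BCPSZ}.

The criteria are proved in Sections~\ref{sec:loc} and~\ref{sec:deloc}. Section~\ref{sec:weak} contains estimates at weak coupling. The theorems are proved in Sections~\ref{sec:A} and~\ref{sec:B}.

\section{Merging of rare stretches and a lower bound}\label{sec:loc}

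\begin{proposition}\label{th:loc}
For every $\gep\in(0,1/2)$ there is $w_0>1$, depending only on $\gep$, with the following property. If $K(n)\ge(1-\gep)C_Kn^{-1-\ga}$ for all $n\ge L$ and
\begin{equation}\label{eq:critloc}
\bbE\big[W_L\log_+(W_L/w_0)\big]>\frac12+2\gep,
\end{equation}
then $\tf(\gl,h)>0$.
\end{proposition}

\begin{proof}
Suppose that $\tf=0$. Cut $\N$ into blocks of length $L$, and let $Y^{(i)}$, $W^{(i)}$ be the variables \eqref{eq:Y} of block $i$. They are IID. A positive excursion between two blocks whose indices differ by $d\ge2$ has weight at least
\begin{equation}\label{eq:jump}
(1-\gep)\,k(L)\,(d+1)^{-1-\ga}.
\end{equation}

\emph{Step 1: a tail bound.} Let $w>0$ be such that $p:=\bbP(W_L>w)>0$. Call block $i$ rich if $i$ is even and $W^{(i)}>w$. Successive rich blocks are at distances $2G_1,2G_2,\ldots$, where the $G_l$ are IID geometric variables of mean $1/p$. Restrict the partition function to the paths that visit every rich block and make a single positive excursion from each to the next. By \eqref{eq:jump}, the $l$-th rich block contributes a factor at least $(w/(6G_l))^{1+\ga}$. The law of large numbers and Jensen's inequality give $\tf\ge\frac p{2L}(1+\ga)\log(pw/6)$. Hence
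\begin{equation}\label{eq:tail}
\bbP(W_L>w)\le6/w\qquad\text{for all }w>0.
\end{equation}
The same bound holds at every scale larger than $L$.

\emph{Step 2: one renormalization step.} Choose an integer $b\ge4$ so large that
\begin{equation}\label{eq:b}
2(1-\gep)(\log b-3)-\frac{2\log b}{1+4\gep}\ge1,
\end{equation}
and put $w_0:=b^3$. For $\vartheta\in[1/2,1)$ let $\psi(w):=w^\vartheta\log_+(w/w_0)$ and
\[
H:=\bbE\psi(W_L),\qquad G:=\bbE[W_L^\vartheta;W_L>w_0],\qquad p:=\bbP(W_L>w_0).
\]
Keep in $Y_{bL}$ only the paths that visit one or two of the $b$ sub-blocks. By \eqref{eq:jump},
\[
W_{bL}\ge\frac{W^{(i)}}b,\qquad W_{bL}\ge\frac{1-\gep}{b(j-i+1)}\,W^{(i)}W^{(j)}\quad\text{if }j\ge i+2.
\]
Use the first bound when $i$ is the only index with $W^{(i)}>w_0$. Note that $\bbE\psi(W_L/b)\ge b^{-\vartheta}(H-G\log b)$. Use the second bound when $i$ and $j$ are the only such indices. Its coefficient is at least $1/w_0$, so in this case
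\[
\log(W_{bL}/w_0)\ge\log(W^{(i)}/w_0)+\log(W^{(j)}/w_0).
\]
All these events are disjoint, and $\sum_{d=2}^{b-1}(b-d)/(d+1)\ge b(\log b-3)$. Therefore
\[
\bbE\psi(W_{bL})\ge(1-p)^b\,b^{1-\vartheta}\big[H-G\log b+2(1-\gep)(\log b-3)HG\big].
\]
If $H\ge1/2+2\gep$, the bracket is at least $H(1+G)$ by \eqref{eq:b}. Moreover $G\ge w_0^\vartheta p\ge2bp$, and $bp\le1/2$ by \eqref{eq:tail}. So $(1-p)^b(1+G)\ge(1-bp)(1+2bp)\ge1$, and $\bbE\psi(W_{bL})\ge b^{1-\vartheta}H$.

By iteration, $\bbE\psi(W_{b^nL})\to\infty$. This contradicts \eqref{eq:tail}, because $\vartheta<1$. Hence $H<1/2+2\gep$ for every $\vartheta<1$. Letting $\vartheta\nearrow1$ shows that \eqref{eq:critloc} fails.
\end{proof}

\section{Fractional moments with a logarithm and an upper bound}\label{sec:deloc}

An upper bound must also account for short excursions between adjacent blocks, and for negative excursions that leave a block. We absorb both into boundary weights. For a small $\eta>0$ set
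\begin{equation}\label{eq:par}
\theta:=\gga(1+\eta),\quad R:=\eta^{-9/10},\quad\gd:=\eta^{3/5},\quad\Phi(y):=y^\theta\big(R+\log_+y^\gga\big).
\end{equation}
With $v_L(a):=\max(1,\gd L/a)^{(1+\ga)/2}$, define
\begin{equation}\label{eq:Ybar}
\bar Y_L:=e^{X_L}+k(L)\sum_{1\le s\le t\le L}v_L(s)\,(1+e^{X_s})\,Z(s,t)\,(1+e^{X_L-X_t})\,v_L(L+1-t).
\end{equation}
Expand the sum in \eqref{eq:Ybar} completely. We call each term a \emph{configuration}. It consists of a path of signed excursions from $s$ to $t$, a sign for the \emph{entrance} $(0,s]$ and a sign for the \emph{exit} $(t,L]$. A negative entrance or exit selects the corresponding exponential.

\begin{proposition}\label{th:deloc}
For every $A\ge1$ there is $\eta_0>0$, depending only on $A$, with the following property. Let $\eta\le\eta_0$, $\ga\ge\eta^{3/5}$ and $\gep\in(0,1)$. Assume that $K(n)\le AC_Kn^{-1-\ga}$ for all $n$, and that $K(n)\le(1+\gep)C_Kn^{-1-\ga}$ for all $n\ge L$. If
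\begin{equation}\label{eq:critdeloc}
\bbE\,\Phi(\bar Y_L)\le\frac1{2(1+\gep)},
\end{equation}
then $\tf(\gl,h)=0$.
\end{proposition}

\begin{proof}
Here $C$ depends only on $A$, and $\eta$ is taken small. Let $H:=\bbE\Phi(\bar Y_L)$ and $b:=\lceil\exp(\eta^{-3/4})\rceil$. We show that $\bbE\Phi(\bar Y_{bL})\le H$. By iteration, this gives $\bbE[(k(N)Z(1,N))^\theta]\le1$ for all $N=b^nL$, and then $\tf=0$ by Jensen's inequality.

Since $(\ga-\eta)R\ge1$, we have $\theta+\gga/R\le1$, and $\Phi(y)/y$ is non-increasing. So $\Phi$ is increasing and subadditive. It also satisfies
\begin{equation}\label{eq:scale}
\Phi(ty)\le t^\theta\Phi(y)\quad(t\le1),\qquad\Phi(ty)\le t^{\theta+\gga/R}\Phi(y)\le t\Phi(y)\quad(t\ge1).
\end{equation}
Let $y_1,\ldots,y_b$ be the IID copies of $\bar Y_L$ in the sub-blocks of $(0,bL]$. From $\Phi(y_1\cdots y_n)\le\sum_i\Phi(y_i)\prod_{j\ne i}y_j^\theta$ and $y^\theta\le\Phi(y)/R$ we get
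\begin{equation}\label{eq:prod}
\bbE\Phi(y_1\cdots y_n)\le nH(H/R)^{n-1}.
\end{equation}

\emph{Step 1: a recursion.} Put $\nu_1:=b^{1/2}$ and $\nu_i:=\max(1,\gd b/(i-1))^{1/2}$ for $i\ge2$. Put $c(1):=A\gd^{-1-\ga}$ and $c(d):=(1+\gep)(d-1)^{-1-\ga}$ for $d\ge2$. We claim that
\begin{equation}\label{eq:rec}
\bar Y_{bL}\le\sum_{I=\{i_1<\cdots<i_n\}}\Big(\frac{\nu_{i_1}\nu_{b+1-i_n}}b\Big)^{1+\ga}\prod_{l=2}^nc(i_l-i_{l-1})\prod_{i\in I}y_i,
\end{equation}
where $I$ runs over the non-empty subsets of $\{1,\ldots,b\}$.

Given a configuration of $\bar Y_{bL}$, let $I$ consist of the sub-blocks that contain a renewal point, and of those covered by a negative excursion, entrance or exit. Split every exponential at the boundaries of the sub-blocks. A sub-block $i\in I$ without renewal points then carries the first term of $y_i$. A sub-block with renewal points carries a configuration of $y_i$. The remaining factors are bounded as follows.
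\begin{itemize}
\item We have $k(bL)=b^{-1-\ga}k(L)$. If $s$ is the $s'$-th site of sub-block $i$, then $v_{bL}(s)\le\nu_i^{1+\ga}v_L(s')$. The same holds at the exit. If the entrance is negative, then $i_1=1$ and we use $\nu_i\le\nu_1$; likewise for a negative exit.
\item An excursion between adjacent sub-blocks has length $a+a'-1\ge\sqrt{aa'}$, where $a$ and $a'$ are the arguments of the boundary weights at its two ends. Its factor $K/2$ is therefore at most $c(1)k(L)v_L(a)v_L(a')$.
\item An excursion between sub-blocks at distance $d\ge2$ has $K/2\le c(d)k(L)$. If it is negative, the sub-blocks in between belong to $I$, and we use $c(d)\le2\le c(1)^d$.
\end{itemize}
Now sum over the configurations, dropping the constraint that signs agree across boundaries. This gives \eqref{eq:rec}. The term $e^{X_{bL}}$ is included in $I=\{1,\ldots,b\}$, whose coefficient is at least $1$.

\emph{Step 2: the main terms.} Let $J:=\{i:\gd b+1\le i\le b-\gd b\}$, so that $\nu_i=\nu_{b+1-i}=1$ on $J$. The singletons and the non-adjacent pairs in $J$ contribute $b^{-1-\ga}P$ to \eqref{eq:rec}, where
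\[
P:=\sum_{i\in J}y_i+\sum_{i,j\in J,\ j\ge i+2}c(j-i)\,y_iy_j.
\]
Write $\Phi(b^{-1-\ga}y)=b^{-1-\eta}\Phi_b(y)$. Then
\[
\Phi_b(y)=\Phi(y)-\chi(y),\qquad\chi(y):=y^\theta\min(\log_+y^\gga,\log b),
\]
and $\Phi_b(y)/y$ is non-increasing. With $f(t):=\min(t,t^\theta)$, we claim that
\begin{equation}\label{eq:pairs}
\Phi_b(P)\le\sum_{i\in J}\Phi_b(y_i)+\sum_{i,j\in J,\ |i-j|\ge2}\Phi(y_i)\,f\big(c(|i-j|)y_j\big).
\end{equation}
Consider a pair with coefficient $c$. If $cy_i>1$ and $cy_j>1$, split the pair off by subadditivity and use $\Phi_b(cy_iy_j)\le\Phi(y_i)(cy_j)^\theta+\Phi(y_j)(cy_i)^\theta$. Otherwise, say $cy_j\le1$, and group the pair with the term $y_i$. Each group is handled by $\Phi_b(y_i(1+t))\le\Phi_b(y_i)+t\,\Phi(y_i)$. This proves \eqref{eq:pairs}.

Next, separating $d\le y^\gga$ from $d>y^\gga$ gives
\[
\sum_{d=2}^{b-1}f(c(d)y)\le(1+\gep)\sum_{d=1}^bf(d^{-1-\ga}y)\le(1+\gep)\big[\chi(y)+(2+1/\ga)y^\theta\big].
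\]
Taking expectations in \eqref{eq:pairs}, we obtain
\[
\bbE\Phi_b(P)\le b\Big[H-\bbE\chi(y_1)+2(1+\gep)H\Big(\bbE\chi(y_1)+\frac{(2+1/\ga)H}R\Big)\Big].
\]
By \eqref{eq:critdeloc}, the total coefficient of $\bbE\chi(y_1)$ is non-positive. This is where the threshold $1/2$ enters. Hence
\begin{equation}\label{eq:main}
\bbE\Phi(b^{-1-\ga}P)\le b^{-\eta}H(1+3\eta^{3/10}).
\end{equation}

\emph{Step 3: the other terms.} We have $\nu_i\nu_{i'}\le b$. By \eqref{eq:scale} and \eqref{eq:prod}, the expected value of $\Phi$ at the term of \eqref{eq:rec} indexed by $I$ is at most
\[
\frac{\nu_{i_1}\nu_{b+1-i_n}}b\,\prod_{l=2}^n\hat c(i_l-i_{l-1})\ nH(H/R)^{n-1},
\]
where $\hat c(1):=2A/\gd$ and $\hat c(d):=2/(d-1)$ for $d\ge2$. Note that $\Sigma:=\sum_{d<b}\hat c(d)\le C\log b$. Also $\nu_i\le(2b/i)^{1/2}$, so $\sum_{i+i'=D}\nu_i\nu_{i'}/b\le2\pi$ for every $D$. Consequently the sets with $n\ge3$ contribute at most $CH(\Sigma/R)^2$, and the adjacent pairs contribute at most $CH/(\gd R)$.

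There remain the sets with $n\le2$ that are not contained in $J$. By symmetry, assume $i_1<\gd b+1$. The sum of $\nu_{i_1}$ over this range is at most $3\gd b$. If $i_n-i_1\le b/2$, then $\nu_{b+1-i_n}=1$. Otherwise $\hat c(i_n-i_1)\le C/b$, and we use $\sum_i\nu_i\le2b$. So these sets contribute at most $C\gd H(1+\Sigma/R)$.

Each of the three contributions is at most $C\eta^{3/10}H$. Together with \eqref{eq:main} and subadditivity, this yields
\[
\bbE\Phi(\bar Y_{bL})\le H\big(e^{-\eta^{1/4}}+C\eta^{3/10}\big)\le H.\qedhere
\]
\end{proof}

\section{Estimates at weak coupling}\label{sec:weak}

\subsection{The asymptotic regimes}

Let $u(n):=\bP(n\in\tau)$. As $n\to\infty$ we have $u(n)\to1/\bE[\tau_1]$ if $\ga>1$, and $u(n)\sim1/(C_K\log n)$ if $\ga=1$ \cite[Th.~A.6]{Book}. If $\ga<1$, then $u(n)\sim\ga\sin(\pi\ga)n^{\ga-1}/(\pi C_K)$ \cite[Th.~B]{Doney}. Set
\[
\ell:=\lfloor\gl^{-2}\rfloor,\qquad\cN:=\sum_{n=0}^\ell u(n),\qquad\rho:=C_K\ell^{-\ga}\cN.
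\]
The expected number of renewals in any interval of length $\ell$ is at most $\cN$. As $\gl\searrow0$,
\begin{equation}\label{eq:rho}
\rho\sim\begin{cases}C_K\gl^{2(\ga-1)}/\bE[\tau_1]&\text{if }\ga>1,\\1/(2|\log\gl|)&\text{if }\ga=1,\\\sin(\pi\ga)/\pi&\text{if }\ga<1.\end{cases}
\end{equation}
We work in two regimes. In both of them $\rho\to0$.
\begin{itemize}
\item \emph{Regime A.} Either the model is fixed, with $\ga\ge1$, and $\gl\searrow0$; or $\ga\nearrow1$. We put
\[
\gk:=\rho^{\gga/2},\qquad m:=m^*_\ga+x\gk,\qquad T:=\lceil\exp(\gk^{-1/2})\rceil.
\]
\item \emph{Regime B.} Here $\ga\searrow0$. We put
\[
\gk:=\ga^2,\qquad m:=\gga+x\gk,\qquad T:=\lceil\exp(\ga^{-11/10})\rceil.
\]
\end{itemize}
The number $x>0$ is fixed, and we take $h:=m\gl$ and $L:=T\ell$.

When $\ga$ varies, Theorem~\ref{th:CG} lets us choose the model. We take Gaussian charges and $K(n)=C_Kn^{-1-\ga}$ for all $n$. We then take $\gl=\gl(\ga)$ so small that $\gl=o(\gk)$ and $h_c(\gl)/\gl=m_\ga+o(\gk)$. We also require that the asymptotic formulas for $\cN$, for $\bP(\tau_1>\ell)$, and for $u(n)$ with $n\ge\ell/4$, hold with relative error $o(1)$. For a fixed model with $\ga\ge1$, the relation $\gl=o(\gk)$ follows from \eqref{eq:rho}. In all cases, the assumptions on $K(\cdot)$ in Propositions~\ref{th:loc} and~\ref{th:deloc} eventually hold, for any $\gep$ and with a fixed $A$.

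From now on $\theta:=\gga+z\gk$, where $z$ is fixed, with $z<2x$ in regime A and $0\le z<x$ in regime B. The objects $\Phi$, $R$, $\gd$ and $\bar Y_L$ are those of \eqref{eq:par} and \eqref{eq:Ybar} with $\eta:=z_0\gk/\gga$, for a fixed $z_0\in(0,x/2)$. Thus the exponent in $\Phi$ is $\gga+z_0\gk$, and eventually $\ga\ge\eta^{3/5}$.

We write $Y:=Y_L$, $\bar Y:=\bar Y_L$ and $\gga_0:=\lim\gga$. The constants $C$ and $c$ do not depend on the parameter that tends to its limit. Since $\gk\log(T/\rho)\to0$, we have $T^\theta\sim T^\gga$ and $\rho^\theta\sim\rho^\gga$. Also, $T$ grows faster than any power of $1/\gk$. In regime A we use the walk $V_n:=X_n/2+n\gl^2/2$. Expanding the moment generating function of the charges gives
\begin{equation}\label{eq:g}
\bbE e^{\theta X_\ell}\le e^{-c\gk},\qquad\text{and, in regime A,}\quad g:=-\log\bbE e^{\theta V_\ell}\sim\tfrac12\gga_0(2x-z)\gk.
\end{equation}

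\subsection{Stretches and links}

In regime A, a \emph{link} is an excursion longer than $\ell$. In regime B, it is a \emph{negative} excursion longer than $\ell$. A \emph{stretch} is a path without links, possibly reduced to a point. Let $Z^\circ(s,t)$ be the contribution of the stretches to $Z(s,t)$.

\subsubsection*{Regime A}
Summing over the signs, we get
\begin{equation}\label{eq:cW}
Z^\circ(s,s+n)=e^{V_{s+n}-V_s}\,\bE\big[\cW;\ n\in\tau,\ \text{no link before }n\big].
\end{equation}
Here $\cW$ is the product, over the excursions $(t,t']$ between $s$ and $s+n$, of $\cosh((X_{t'}-X_t)/2)\,e^{-\gl^2(t'-t)/2}$.

Call a law $\hat\bbP$ \emph{admissible} if it is obtained from $\bbP$ by tilting each $\go_i$ by $e^{a_i\go_i}$, with $|a_i|\le2\gl$. Under such a law, for an excursion of length $n\le\ell$ and for $|\beta|\le2$,
\[
\log\hat\bbE\,e^{\beta(X_{t'}-X_t)/2}=\beta\mu+\beta^2\gl^2n/2+O(\gl^3n),
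\]
where $\mu=O(n/\ell)$ does not depend on $\beta$. Put $q(n):=(n^2/\ell^2+\gl n/\ell)\ind_{n\le\ell}$. It follows that the first two moments of each factor of $\cW$ are $\exp(O(q(n)))$. Hence, with $Q_n:=\sum_{i:\tau_{i-1}<n}q(\tau_i-\tau_{i-1})$, there is a constant $C_1$ such that, on the event in \eqref{eq:cW},
\begin{equation}\label{eq:Wmom}
\hat\bbE\,\cW\le e^{C_1Q_n},\qquad\hat\bbE\,(\cW-1)^2\le3(e^{C_1Q_n}-1).
\end{equation}
We define $\hat u(n):=\bE[e^{C_1Q_n};\ n\in\tau,\ \text{no link before }n]$.

Let $\varsigma:=\rho+\gl$, so that $\varsigma=o(\gk)$. We have $\cN\,\bE q(\tau_1)\le C\varsigma$. Indeed, the quadratic term of $q$ gives $O(\rho)$ if $\ga<3/2$ and $O(\gl)$ otherwise, and the linear term is handled by Wald's bound $\cN\,\bE[\tau_1\wedge\ell]\le2\ell$. So the excursions that start in a given window of $\ell$ sites add at most $4$ to $Q$, and at most $C\varsigma$ in conditional mean given the first renewal in the window. By the renewal property, for each fixed $a>0$,
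\begin{equation}\label{eq:Q}
\bE\,e^{aQ_{d\ell}}\le e^{C\varsigma d},\qquad d\in\N.
\end{equation}
Finally, the asymptotics of $u$ give
\begin{equation}\label{eq:flat}
u(n)\sim\cN/\ell\qquad\text{uniformly for }\ell\le n\le\gk^{-2}\ell.
\end{equation}

\subsubsection*{Regime B}
We define $\hat u(n):=\bbE Z^\circ(0,n)$. This is the renewal function of
\[
\hat K(n):=\tfrac12K(n)\big(1+e^{2\gl^2(1-m)n}\ind_{n\le\ell}\big).
\]
Here $0\le1-m\le\ga$, $\rho\sim\ga$ and $p:=\bP(\tau_1>\ell)\sim1/\cN$. The total mass of $\hat K$ is $1-p/2+O(\ga^2p)$. Therefore
\begin{equation}\label{eq:mass}
\|\hat u\|:=\sum_{n\ge0}\hat u(n)\sim2\cN.
\end{equation}

\begin{lemma}\label{th:uhat}
In both regimes $\sum_{n\le4\ell}\hat u(n)\le C\cN$. For $n\ge3\ell$,
\[
\hat u(n)\le C\,\frac\cN\ell\times\begin{cases}e^{C\varsigma n/\ell}&\text{in regime A},\\\ga\,(n/\ell)^{-1-\ga}&\text{in regime B}.\end{cases}
\]
\end{lemma}

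\begin{proof}
In regime A, the first bound holds because $Q_{4\ell}\le16$. For the second, stop at the first renewal at or after $n-3\ell$. If there is no link, it occurs no later than $n-2\ell$. Apply \eqref{eq:Q} before this renewal and \eqref{eq:flat} after it.

In regime B, the first bound follows from \eqref{eq:mass}. We prove the second for all $n\ge\ell/4$ by induction. For $\ell/4\le n\le\ell$ it follows from $\hat u(n)\le e^{2\ga}u(n)$. For $n>\ell$ use the identity
\[
n\hat u(n)=\sum_{j=1}^nj\hat K(j)\,(\hat u*\hat u)(n-j).
\]
The terms with $j\ge n/2$ sum to at most $CC_Kn^{-\ga}\|\hat u\|^2$. For $j<n/2$ we have $(\hat u*\hat u)(n-j)\le2\|\hat u\|\max_{n/4\le n'<n}\hat u(n')$, and $\sum_{j<n/2}j\hat K(j)\le C\ga n/\cN$. Thus
\[
\hat u(n)\le C\ga\frac\cN\ell\Big(\frac n\ell\Big)^{-1-\ga}+C\ga\max_{n/4\le n'<n}\hat u(n').
\]
For small $\ga$ this closes the induction.
\end{proof}

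\subsection{Coarse graining}

Let $Y^{(r)}$ and $Y^{(\ge r)}$ be the contributions to $Y$ of the paths with exactly $r$ links and with at least $r$ links.

\begin{lemma}\label{th:cg}
In regime A,
\[
\bbE[(Y^{(\ge1)})^\theta]+\bbE[(\bar Y-Y)^\theta]=o(\gk).
\]
In regime B,
\[
\bbE[(Y^{(\ge1)})^\theta]=o(\ga),\qquad\bbE[(Y^{(0)})^\theta]+\bbE[(Y^{(\ge2)})^\theta]+\bbE[(\bar Y-Y)^\theta]=o(\ga^2).
\]
\end{lemma}

\begin{proof}
Cut $(0,L]$ into \emph{cells} $\cC_i:=((i-1)\ell,i\ell]$, $1\le i\le T$. A configuration with $r$ links has $r+1$ stretches. Let the $l$-th one run from cell $i_l$ to cell $j_l$, so that $i_0\le j_0<i_1\le\cdots\le j_r$. Call these cells \emph{marked}. The \emph{type} of the configuration consists of these indices and of the signs of the links, the entrance and the exit.

\emph{Step 1: one type.} Let $U$ be the total weight of a type in $\bar Y$. Define $\Psi$ as a product over the unmarked cells. A cell covered by a negative link, entrance or exit contributes the exponential of the increment of $X$ across it. In regime A, a cell covered by a stretch contributes the exponential of the increment of $V$. Every other cell contributes $1$. If $\tilde\bbP$ has density $\Psi^\theta/\bbE[\Psi^\theta]$, then Jensen's inequality gives
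\begin{equation}\label{eq:holder}
\bbE[U^\theta]\le\bbE[\Psi^\theta]\,\big(\tilde\bbE[U/\Psi]\big)^\theta.
\end{equation}
The first factor is bounded by \eqref{eq:g}.

For the second factor, fix the endpoints of the stretches. Apart from the factors $\cW$ in regime A and $Z^\circ$ in regime B, the exponentials left in $U/\Psi$ involve only marked cells. They amount to a further tilt, with normalization at most $C^{r+1}$, and the resulting law is admissible. Under it, a stretch of length $n$ has mean weight at most $\hat u(n)$. This follows from \eqref{eq:Wmom} in regime A. In regime B it holds because the charges of a stretch are not tilted.

A link between cells at distance $d$ has $K\le CC_K(d\ell)^{-1-\ga}$. After this bound, the sum over the endpoints factorizes over the stretches. Let $\bar v_i$ be the average of $v_L$ over $\cC_i$. For a stretch with $j_l-i_l\ge4$ we use the pointwise bound of Lemma~\ref{th:uhat}. For a stretch with $j_l-i_l\le3$, at most one of its ends carries a non-constant boundary weight, and we use the summed bound at the other end. Each stretch produces a factor $\ell\cN$, and $\ell\cN C_K\ell^{-1-\ga}=\rho$. We arrive at
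\begin{equation}\label{eq:type}
\bbE[U^\theta]\le\frac{\rho^\gga}T\,\sfe^\pm(i_0)\,\sfe^\pm(T+1-j_r)\prod_{l=0}^r\sfs(j_l-i_l)\prod_{l=1}^r\sft(i_l-j_{l-1}).
\end{equation}
Here $\sfe^+(i):=\bar v_i^\theta$ and $\sfe^-(i):=\bar v_i^\theta e^{-c\gk i}$, according to the sign of the entrance or exit, and
\[
\begin{array}{lll}
\text{A:}&\sfs(d):=Ce^{-c\gk d},&\sft(d):=C\gk^2/d,\\[2pt]
\text{B:}&\sfs(d):=C\ \ (d\le3),\quad\sfs(d):=C\ga/d\ \ (d\ge4),\quad&\sft(d):=C\ga e^{-c\gk d}/d.
\end{array}
\]
In regime A we used $\varsigma=o(g)$. The same bound holds after summing over the signs of the links, which only changes $C$. For the types of $Y$ it holds with $\sfe\equiv1$.

Both $\sfs$ and $\sft$ are non-increasing. Their sums over $d\le T$ satisfy
\[
\text{A: }\ \|\sfs\|\le C/\gk,\ \ \|\sft\|\le C\gk^{3/2};\qquad\text{B: }\ \|\sfs\|\le C\ga^{-1/10},\ \ \|\sft\|\le C\ga|\log\ga|.
\]
In particular $\|\sfs\|\|\sft\|\to0$. Let $S_r:=\|\sfs\|^{r+1}\|\sft\|^r$. By subadditivity of $y\mapsto y^\theta$,
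\[
\bbE[(Y^{(\ge r)})^\theta]\le2\rho^\gga S_r.
\]
This proves the claims on $Y^{(\ge1)}$ and $Y^{(\ge2)}$. In regime B, \eqref{eq:mass} gives $\bbE Y^{(0)}\le k(L)L\|\hat u\|\le C\ga T^{-\ga}$. Since $T^{-\ga}\le\exp(-\ga^{-1/10})$, the claim on $Y^{(0)}$ follows from Jensen's inequality.

\emph{Step 2: the boundary.} Call an entrance \emph{irregular} if it is negative or if $i_0\le\gd T+1$, and define irregular exits symmetrically. A configuration with two regular ends has the same weight in $Y$ as in $\bar Y$. So $\bar Y-Y$ is at most $e^{X_L}$ plus the weight of the types with an irregular end.

For $i\ge2$ we have $\bar v_i^\theta\le C\max(1,\gd T/i)^{1/2}$. Checking the cases $\ga<1$, $\ga=1$ and $\ga>1$ shows that $\ell^{-1}\sum_{s\le\ell}(\ell/s)^{(1+\ga)/2}\le C/\rho$, so $\bar v_1^\theta\le C\sqrt T/\rho$. Let $\sfe:=\sfe^++\sfe^-$, and let $\sfe_*$ be the part of $\sfe$ that comes from irregular entrances. Then
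\[
\sum_i\sfe_*(i)\le C\gd T,\quad\sum_i\sfe(i)\le CT,\quad\sum_{i\ge T/4}\sfe_*(i)\le e^{-c\gk T},\quad\max_{i\ge T/4}\sfe(i)\le2.
\]
Let $f_r(D)$ be the sum of the two products in \eqref{eq:type} over the indices with $i_0$ fixed and $j_r-i_0=D$. Then $\sum_Df_r(D)\le S_r$. One of the $2r+1$ increments is at least $D/(2r+1)$, so by monotonicity $f_r(D)\le(2r+1)^2S_r/D$. Treating separately the cases $i'\ge T/4$, $\max(i,i')<T/4$ and $i\ge T/4$, we get
\[
\sum_{i,i'}\sfe_*(i)\,\sfe(i')\,f_r(T+1-i-i')\le C\gd T(r+1)^2S_r.
\]
The exits are symmetric, and $\bbE e^{\theta X_L}\le e^{-c\gk T}$. Hence $\bbE[(\bar Y-Y)^\theta]\le C\gd\rho^\gga\|\sfs\|$. This is $O(\gd\gk)$ in regime A. In regime B it is $O(\ga^{21/10})$, because $\gd=O(\ga^{6/5})$.
\end{proof}

\subsection{A size-biased computation}

Let $S:=V$ and $\sigma:=1$ in regime A, and let $S:=X$ and $\sigma:=2$ in regime B. In both cases $\log\bbE e^{aS_\ell}\to\sigma^2a(a-\gga_0)/2$ for each $a$. Put
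\[
I:=\ell^{-2}\sum_{1\le s\le t\le L}e^{S_t-S_s},\qquad J_{s,t}:=I\,e^{-(S_t-S_s)}.
\]
Let $\bbP_{s,t}$ be the law $\bbP$ tilted by $e^{\theta(S_t-S_s)}$. Call $(s,t)$ \emph{good} if $s\ge\ell\sqrt T$, $t\le L-\ell\sqrt T$ and $t-s\ge\gk^{-3/4}\ell$. The product structure in the next lemma is familiar from random walks in random environment; see \cite{ESZ}.

\begin{lemma}\label{th:J}
We have $\bbE_{s,t}[1/J_{s,t}]\le C$ for all $1\le s\le t\le L$. Along any sequence of good pairs, the law of $J_{s,t}$ under $\bbP_{s,t}$ converges to that of $(\xi_1+\xi_2)(\xi_3+\xi_4)$. The $\xi_i$ are independent copies of $\int_0^\infty\exp(\sigma B_r-\sigma^2\gga_0r/2)\,dr$, where $B$ is a standard Brownian motion.
\end{lemma}

\begin{proof}
We have $J_{s,t}=\ell^{-2}\sum_{s'\le t'}e^{S_s-S_{s'}}e^{S_{t'}-S_t}$. At least $\ell^2/4$ pairs satisfy $|s'-s|\le\ell$ and $|t'-t|\le\ell$. Keeping only these and applying Jensen's inequality gives the first claim.

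The exponent of the term $(s',t')$ is a sum over the symmetric difference of $(s,t]$ and $(s',t']$. It contains untilted increments of $S$ with a plus sign and tilted increments with a minus sign. For both kinds, the exponential moment of order $\gga_0/2$ is at most $e^{-c/\ell}$. The symmetric difference has $|s-s'|+|t-t'|$ sites if the intervals overlap, and $(t-s)+(t'-s')$ sites otherwise.

Group the terms according to the cells of $s'$ and $t'$. Use subadditivity between the groups, and Jensen's inequality for the increments in those two cells. The terms with $\max(|s'-s|,|t'-t|)>M\ell$ then have a sum whose moment of order $\gga_0/2$ is at most
\[
Ce^{-cM}+CTe^{-c(t-s)/\ell}.
\]
The second summand tends to $0$ for good pairs, because $\log T=o(\gk^{-3/4})$.

The other terms factorize into two Riemann sums, one around $s$ and one around $t$. In units of $\ell$, the drift of $S$ tends to $\sigma^2\gga_0/2$ on $(s,t]$ and to $-\sigma^2\gga_0/2$ elsewhere. Donsker's theorem gives the stated limit with the four integrals stopped at $M$. Now let $M\to\infty$.
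\end{proof}

\section{The case of $\ga\ge1$ or $\ga$ close to $1$}\label{sec:A}

In this section we are in regime A. Set $x_c:=2^{\gga_0/2}\gga_0/(2\Gamma(\gga_0))$.

\begin{proposition}\label{th:mom}
For every $z<2x$, both $\gk^{-1}\bbE[Y^\theta]$ and $\gk^{-1}\bbE[\bar Y^\theta]$ converge to $2x_c^2/(\gga_0(2x-z))$.
\end{proposition}

\begin{proof}
We compare $Y$ with
\[
Y_*:=k(L)\frac\cN\ell\sum_{1\le s\le t\le L}e^{V_t-V_s}=\frac\rho2\,T^{-1-\ga}I.
\]

\emph{Step 1: $\bbE|Y^{(0)}-Y_*|^\theta=o(\gk)$.} Let $U_{ij}$ be the absolute value of the contribution to $Y^{(0)}-Y_*$ of the pairs $s\in\cC_i$, $t\in\cC_j$, and let $d:=j-i$. The bound \eqref{eq:type} with $r=0$ applies to both parts of the difference. Hence
\begin{equation}\label{eq:crude}
\bbE[U_{ij}^\theta]\le C\gk^2T^{-1}e^{-c\gk d}.
\end{equation}
Fix $M$ and suppose that $2\le d\le M/\gk$. Apply \eqref{eq:holder} to $U_{ij}$, with the same $\Psi$. This gives
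\[
\bbE[U_{ij}^\theta]\le C\Big(k(L)\sum_{s\in\cC_i}\sum_{t\in\cC_j}\hat\bbE_{s,t}\Big|Z^\circ(s,t)e^{-(V_t-V_s)}-\frac\cN\ell\Big|\Big)^\theta,
\]
where each $\hat\bbP_{s,t}$ is admissible.

By \eqref{eq:flat}, replacing $\cN/\ell$ with $u(t-s)$ changes the sum over $t$ by $o(\cN)$. Let $N$ be the number of renewals in $\cC_j-s$, and let $E$ be the event that a link starts before $(d+1)\ell$. By \eqref{eq:cW} and \eqref{eq:Wmom}, after the replacement the sum over $t$ is at most
\[
\bE\Big[N\Big(\ind_E+\big(3(e^{C_1Q_{(d+1)\ell}}-1)\big)^{1/2}\Big)\Big].
\]
The renewal property gives $\bE[N^2]\le2\cN^2$ and $\bP(E)\le(d+1)\cN\,\bP(\tau_1>\ell)\le Cd\rho$. Since $d\varsigma\to0$, the Cauchy--Schwarz inequality and \eqref{eq:Q} show that the last display is $o(\cN)$. Therefore $\bbE[U_{ij}^\theta]=o(\gk^2/T)$, uniformly in this range of $d$.

Sum over $i\le j$, using \eqref{eq:crude} for the other values of $d$. We get $\bbE|Y^{(0)}-Y_*|^\theta\le o(\gk)+C\gk e^{-cM}$, and $M$ is arbitrary.

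\emph{Step 2: the moment of $Y_*$.} Writing $I^\theta=I\cdot I^{\theta-1}$, we obtain
\[
\bbE[I^\theta]=\ell^{-2}\sum_{1\le s\le t\le L}e^{-g(t-s)/\ell}\,\bbE_{s,t}\big[J_{s,t}^{\theta-1}\big].
\]
The weights $\ell^{-2}e^{-g(t-s)/\ell}$ have total mass $(1+o(1))T/g$, and the pairs that are not good carry a vanishing fraction of it. By Lemma~\ref{th:J}, the variables $J_{s,t}^{\theta-1}$ are uniformly integrable. Hence
\[
\bbE[I^\theta]\sim\frac Tg\,\big(\bbE[(\xi_1+\xi_2)^{\gga_0-1}]\big)^2.
\]
By Dufresne's identity \cite{Duf}, $2/\xi_i$ has the Gamma law with shape $\gga_0$ and unit scale. Therefore
\[
\bbE[(\xi_1+\xi_2)^{\gga_0-1}]=\frac{2^{\gga_0-1}}{\Gamma(\gga_0)^2}\int_0^\infty\!\!\int_0^\infty(a+a')^{\gga_0-1}e^{-a-a'}\,da\,da'=\frac{2^{\gga_0-1}\gga_0}{\Gamma(\gga_0)}.
\]
Using \eqref{eq:g} and $\rho^\gga=\gk^2$, we find
\[
\bbE[Y_*^\theta]\sim\frac{2^{\gga_0-1}\gga_0}{\Gamma(\gga_0)^2}\,\frac\gk{2x-z}=\frac{2x_c^2\,\gk}{\gga_0(2x-z)}.
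\]
The proposition follows from Step 1, Lemma~\ref{th:cg} and the inequality $|a^\theta-b^\theta|\le|a-b|^\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:large} and of \eqref{eq:near1}]
The two functions of $z$ in Proposition~\ref{th:mom} are convex, so their derivatives converge as well. Thus
\begin{equation}\label{eq:der}
\lim\gga\,\bbE[Y^\theta\log Y]=\lim\gga\,\bbE[\bar Y^\theta\log\bar Y]=\frac{2x_c^2}{(2x-z)^2}.
\end{equation}

Suppose that $x<x_c$, and take $z=0$. For any fixed $w_0$ we have $\bbE[W_L]\log w_0=O(\gk)$, so
\[
\liminf\bbE[W_L\log_+(W_L/w_0)]\ge\frac{x_c^2}{2x^2}>\frac12.
\]
Proposition~\ref{th:loc}, with $\gep$ small, shows that eventually $\tf>0$.

Suppose that $x>x_c$, and take $z=z_0$ so small that the limit in \eqref{eq:der} is less than $1/2$. Distinguishing $y^\gga\ge e^{-R}$ from $y^\gga<e^{-R}$ gives
\[
\Phi(y)\le\gga\,y^\theta\log y+2Ry^\theta+Re^{-R}.
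\]
Since $R\gk\to0$, we get $\limsup\bbE\Phi(\bar Y)<1/2$. Proposition~\ref{th:deloc}, with $\gep$ small, shows that eventually $\tf=0$.

We have proved that
\[
\frac{h_c(\gl)}\gl=m^*_\ga+(x_c+o(1))\,\rho^{\gga/2}.
\]
Inserting \eqref{eq:rho} gives Theorem~\ref{th:large}; note that $x_c=2^{1/4}/(4\sqrt\pi)$ when $\gga_0=1/2$. When $\ga\nearrow1$ we have $\rho^{\gga/2}\sim(1-\ga)^{1/4}$ and $m^*_\ga=3/4+O(1-\ga)$, which gives \eqref{eq:near1}.
\end{proof}

\section{The case of small $\ga$}\label{sec:B}

We are now in regime B, where the paths with exactly one link dominate. To prove \eqref{eq:near0}, it is enough to show that eventually $\tf=0$ if $x>2$, and that eventually $\tf>0$ if $x<2$.

\subsection{Delocalization for $x>2$}

Take $z=z_0$, so that $\theta$ is the exponent in $\Phi$. We have $\Phi(y)\le\eta^{-1}(y^{\gga+z_0\gk}+y^{\gga+2z_0\gk})$, and $\eta^{-1}=O(\ga^{-2})$. Lemma~\ref{th:cg}, applied with $z_0$ and with $2z_0$, therefore gives
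\[
\bbE\Phi(\bar Y)\le\bbE\Phi(Y^{(1)})+o(1).
\]
Let $U_{i,d}$ be the contribution to $Y^{(1)}$ of the paths whose link goes from $\cC_i$ to $\cC_{i+d+1}$, where $d\ge0$. Put $d':=\max(d,1)$. Then
\[
U_{i,d}=e^{X_{(i+d)\ell}-X_{i\ell}}\,U',
\]
where $U'$ is independent of the first factor. The parts of the link in the two marked cells have mean weight at most $e^{4\ga}$. So, by \eqref{eq:mass},
\[
\bbE U'\le k(L)\,\|\hat u\|^2\,\ell^2\,k(d'\ell)\,e^{4\ga}=:a_d=(1+o(1))\,\ga^2(Td')^{-1-\ga}.
\]
By \eqref{eq:scale}, $\Phi(ty)\le\max(t,t^\theta)\Phi(y)\le(t+1-\theta)\Phi(y)$ for all $t>0$. Applying this with $t=U'/a_d$ gives
\[
\bbE\Phi(U_{i,d})\le(1+\ga)\,\bbE\Phi(a_de^{X_{d\ell}}).
\]
We have $a_d\le1$ and $\bbE e^{\theta X_{d\ell}}=\exp(-2\theta(m-\theta)\gl^2\ell d)$. Under the tilt by $e^{\theta X_{d\ell}}$, the variable $X_{d\ell}$ has mean at most $2d$ and variance at most $4d$. Summing over $i$ and $d$, we obtain
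\[
\bbE\Phi(Y^{(1)})\le(1+o(1))\,\ga^2\sum_{d\ge0}e^{-2(x-z_0+o(1))\ga^2d}\ \frac{R+2d+2\sqrt d}{d'}.
\]
Since $R\ga^2|\log\ga|\to0$, the right-hand side tends to $1/(x-z_0)$. This is less than $1/2$ if $z_0$ is small, and Proposition~\ref{th:deloc} applies.

\subsection{Localization for $x<2$}

Take $z=0$. We first bound from below the stretches on the two sides of the link. Let $\cU_+(t)$ be the sum of $Z^\circ(t,t')$ over $0\le t'-t\le\ell T^{2/3}$. Let $\cU_-(s)$ be the sum of $Z^\circ(s',s)$ over $0\le s-s'\le\ell T^{2/3}$. They have the same law. We claim that there is a deterministic $\gep'\to0$ such that
\begin{equation}\label{eq:ends}
\bbP\big(\cU_+(t)\ge2(1-\gep')\cN\big)\to1.
\end{equation}

If the exponentials are omitted, the stretches that start at $t$ have total weight $2/p\sim2\cN$. Normalize these weights to a probability. Under it, the mean number of excursions of length $n$ with a given allowed sign is $K(n)/p$. So the mean number of excursions longer than $\ell\sqrt T$ is $O(T^{-\ga/2})$, and the other excursions have mean total length $O(\ell\sqrt T)$. Hence the stretch is shorter than $\ell T^{2/3}$ with probability tending to $1$.

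The negative excursions have mean total length $O(\ga\ell)$. So the sum $G$ of the increments of $X$ along them tends to $0$ in probability, jointly in the stretch and the charges. Now $p\,\cU_+(t)/2$ is at least the average over the stretches of $\min(1,e^G)$, restricted to the stretches shorter than $\ell T^{2/3}$. This average is at most $1$ and its $\bbE$-expectation tends to $1$. This proves \eqref{eq:ends}.

Write $D:=(t-s)/\ell$. Let $\cA$ be the set of pairs $(s,t)$ with $s>\ell T^{2/3}$, $t<L-\ell T^{2/3}$ and $\gk^{-3/4}\le D\le\gk^{-2}$. These pairs are good. Let $\chi_{s,t}$ be the indicator that $\cU_-(s)$ and $\cU_+(t)$ are both at least $2(1-\gep')\cN$. It does not depend on the charges in $(s,t]$. Keeping the paths whose only link is $(s,t]$, we get
\[
Y\ge Y_1:=a\,\ell^{-2}\sum_{(s,t)\in\cA}\chi_{s,t}\,D^{-1-\ga}e^{X_t-X_s},\qquad a:=(1-\gep')^2\rho^2T^{-1-\ga}.
\]
Note also that $Y_1\le aI$.

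Fix $w_0>1$ and let $\psi(y):=y^\gga\log_+(y^\gga/w_0)$. The function $\psi(y)+y^\gga/\ga$ is increasing, and its ratio to $y$ is non-increasing. Hence
\[
\psi(Y)+Y^\gga/\ga\ge Y_1\,\frac{\psi(aI)}{aI}.
\]
By Lemma~\ref{th:cg}, $\bbE[Y^\gga]=o(\ga)$. Therefore $\bbE\psi(Y)+o(1)$ is at least
\[
a^\gga\ell^{-2}\sum_{(s,t)\in\cA}D^{-1-\ga}\,\bbE\big[e^{\gga(X_t-X_s)}\big]\ \bbE_{s,t}\Big[\chi_{s,t}\,J_{s,t}^{\gga-1}\log_+\frac{(aJ_{s,t}e^{X_t-X_s})^\gga}{w_0}\Big].
\]
The following facts hold under $\bbP_{s,t}$, uniformly on $\cA$. By \eqref{eq:ends}, $\chi_{s,t}=1$ with probability tending to $1$. By Lemma~\ref{th:J}, $\log J_{s,t}$ is tight, so $J_{s,t}^{\gga-1}\to1$ in probability. Finally, $(X_t-X_s)/D\to2$ in probability, and $|\log a|=o(D)$.

So the last expectation is at least $(2-o(1))D$. Moreover $a^\gga\sim\ga^2/T$, $D^{-\ga}\to1$ and $\bbE e^{\gga(X_t-X_s)}=e^{-2(x+o(1))\ga^2D}$. We conclude that
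\[
\liminf\bbE\big[W_L\log_+(W_L/w_0)\big]\ge\lim\ 2\ga^2\int_{\gk^{-3/4}}^{\gk^{-2}}e^{-2x\ga^2D}\,dD=\frac1x>\frac12.
\]
Proposition~\ref{th:loc} applies, and the proof of Theorem~\ref{th:small} is complete.\qed

\end{document}
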